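\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Linf}{\mathcal{L}^{\infty}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gbr}{G^{\mathrm{(br)}}}

\title{A short proof of the limit theorems\\ for P\'olya urns with innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bertoin has determined the limit of the empirical distribution of colors in a P\'olya urn with innovations, and the three regimes of its fluctuations. We give a short proof in discrete time. It rests on one Taylor expansion, which shows that a suitable ratio of two linear statistics of the urn is a martingale up to a negligible remainder. The Gaussian limits are obtained with second moments only, and the limit in the super-critical regime is shown to have no atoms.
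\end{abstract}

\noindent\emph{\textbf{Keywords:} P\'olya urn, innovation, self-normalization, martingale central limit theorem.}

\medskip

\noindent\emph{\textbf{AMS subject classifications:}} 60F05, 60F15, 60G42.

\section{Introduction}

In a P\'olya urn, drawing a color makes that color more likely to be drawn again. Simon \cite{Simon} combined this reinforcement with the arrival of new colors, and Bertoin \cite{Bertoin} has analyzed a general scheme of this kind, where the replacements are random and their law depends on the color drawn. The purpose of this note is to give an elementary proof of his results.

Colors are the points of a Borel space $S$. Let $\Linf$ be the space of bounded measurable real functions on $S$, with the supremum norm $\|\cdot\|$. For a finite measure $\nu$, we write $\nu(f)=\int f\,\dd\nu$, and $\bar\nu=\nu/\nu(\one)$ if $\nu\neq0$. We are given a measurable kernel $(P_s)_{s\in S}$ of laws, with expectations $E_s$, for a pair $(C,\xi)$. Here $C\geq-1$ is an integer, the number of copies, and $\xi$ is a finite counting measure on $S$, the innovation. The urn starts from a fixed finite counting measure $U_0\neq0$. At step $k\geq1$, given the past, we draw a color $s_k$ with law $\bar U_{k-1}$, then a pair $(C_k,\xi_k)$ with law $P_{s_k}$, and set
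$$U_k=U_{k-1}+\Delta_k,\qquad \Delta_k\coloneqq C_k\delta_{s_k}+\xi_k.$$

The assumptions of \cite{Bertoin}, in force throughout, are as follows. The net number $C+\xi(\one)$ of added balls is nonnegative $P_s$-a.s.\ for every $s$, and
\begin{equation}\label{E:size}
\inf_{s\in S}P_s(C+\xi(\one)\geq1)>0,\qquad \sup_{s\in S}E_s\big((C+\xi(\one))^2\big)<\infty.
\end{equation}
Moreover, there are a constant $\lambda_2$, a finite measure $\mu\neq0$ and a function $a\in\Linf$ with $\inf a>0$, such that
\begin{equation}\label{E:mean}
E_s(C)=\lambda_2\quad\text{and}\quad E_s(\xi(f))=a(s)\mu(f)\qquad\text{for all }s\in S,\ f\in\Linf.
\end{equation}
By \eqref{E:size}, the function $h(s)\coloneqq E_s(C+\xi(\one))$ lies between two positive constants. Hence
$$\lambda_1\coloneqq\lambda_2+\mu(a)=\bar\mu(h)>0\qquad\text{and}\qquad\rho\coloneqq\lambda_2/\lambda_1<1.$$
The first result is a law of large numbers.

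\begin{theorem}\label{T:LLN}
For every $f\in\Linf$, we have almost surely
$$\lim_{n\to\infty}\bar U_n(f)=\bar\mu(f)\qquad\text{and}\qquad\lim_{n\to\infty}n^{-1}U_n(f)=\lambda_1\bar\mu(f).$$
\end{theorem}

The main result concerns the fluctuations. Let $(G(f):f\in\Linf)$ be the centered Gaussian process with covariance
\begin{equation}\label{E:cov}
\E(G(f)G(g))=\int_S E_s\Big(\big(Cf(s)+\xi(f)\big)\big(Cg(s)+\xi(g)\big)\Big)\,\bar\mu(\dd s).
\end{equation}
Write $\sigma^2(f)$ for the variance of $G(f)$, and $\Gbr(f)\coloneqq G(f)-\bar\mu(f)G(\one)$.

\begin{theorem}\label{T:main}
Under the assumptions above:
\begin{enumerate}
\item[(i)] If $\rho>1/2$, then for every $f\in\Linf$, the limit
$$L_f\coloneqq\lim_{n\to\infty}n^{1-\rho}\big(\bar U_n(f)-\bar\mu(f)\big)$$
exists and is finite a.s. If $f$ is not $\mu$-a.e.\ constant, then $L_f$ is non-degenerate, and in fact its law has no atoms.

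\item[(ii)] If $\rho<1/2$, then the finite dimensional distributions of
$$\Big(\lambda_1\sqrt{(1-2\rho)n}\,\big(\bar U_n(f)-\bar\mu(f)\big):f\in\Linf\Big)$$
converge as $n\to\infty$ to those of $\Gbr$.

\item[(iii)] If $\rho=1/2$, then the same conclusion holds for
$$\Big(\lambda_1\sqrt{n/\log n}\,\big(\bar U_n(f)-\bar\mu(f)\big):f\in\Linf\Big).$$
\end{enumerate}
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 in the first arXiv version of \cite{Bertoin}, with the following differences.
\begin{enumerate}
\item[(i)] Parts (ii) and (iii) are proved there under a uniform moment bound of some order $\alpha>2$, which we do not need. The absence of atoms is not claimed there.

\item[(ii)] The exceptional case in part (i) is written there as $\mu(|f|)=0$. This has to be read after centering $f$, since $L_{\one}=0$.

\item[(iii)] The variance is printed there as $\int E_s(\bar\mu(f^2)C^2+\xi(f)^2)\,\bar\mu(\dd s)$. This gives the same bridge as \eqref{E:cov} when $P_s$ does not depend on $s$, but it is not correct in general. Take $S=\{-1,0,1\}$ and $\xi=\delta_{-1}+\delta_0+\delta_1$. Let $C$ be uniform on $\{-1,1\}$ under $P_0$, and $C=0$ under $P_{\pm1}$. For $f(s)=s$, we have $\mu(f)=0$ and $U_n(f)$ never changes, while the printed variance is $2/9$. Formula \eqref{E:cov} is the one to which the bracket computed in \cite[Section 3]{Bertoin} leads.
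\end{enumerate}
We have not seen the full text of the journal version, where the statement may have been amended, and we claim no priority for the two corrections.
\end{remark}

Let us now discuss earlier methods. With finitely many colors, the three regimes go back to Athreya and Karlin \cite{AK} and Janson \cite{Janson}, who embed the urn in a branching process. Martingales in discrete time are well suited to balanced urns, where $U_n(\one)$ is deterministic \cite{Gouet,Laulin}. Unbalanced urns with finitely many colors have also been treated through central limit theorems for stochastic approximation \cite{Renlund,Zhang}. For general spaces of colors, see \cite{MV} for laws of large numbers and \cite{JMV} for fluctuations in the balanced case.

The only earlier proof that we know in the present generality is Bertoin's. He runs the urn with a Poisson clock and builds martingales $M(a)$ and $M(f)$, for $\mu(f)=0$, by means of random exponential factors. To control these factors, he proves by a time substitution that $M(a)$ is bounded in $L^2$ and has a positive limit. That limit enters the bracket of $M(f)$, so he concludes by stable convergence, after estimates on $p$-variations. This route also yields a functional limit theorem in continuous time, which we do not discuss.

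We borrow from \cite{Bertoin} the two eigenfunctions $a$ and $f$, but we study only the ratio
\begin{equation}\label{E:Y}
Y_n\coloneqq\frac{U_n(f)}{U_n(a)^{\rho}}.
\end{equation}
It corresponds to $M(f)/M(a)^\rho$, where the exponential factors cancel. Its drift vanishes to first order, whatever the number of balls, and its conditional variances have deterministic asymptotics. None of the steps just listed is then needed, nor is any rate of convergence for $U_n(\one)/n$. Ratios like \eqref{E:Y} are familiar for randomly reinforced urns; see for instance May and Flournoy \cite{MF}. The central limit theorem for the tail of a convergent martingale is due to Heyde \cite{Heyde}, and we take from Aletti, May and Secchi \cite{AMS} the idea of using such a theorem to exclude atoms.

Section 2 recalls two textbook facts on martingales and checks that the urn grows linearly. In Section 3 we expand $Y$ and deduce Theorem \ref{T:LLN}. Theorem \ref{T:main} is proved in Section 4.

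\section{Preliminaries}

\subsection{Two facts on martingales}

Let $\F_k$ be the sigma-field generated by the first $k$ steps, and $\E_k=\E(\cdot\mid\F_k)$. We call $(\zeta_k)_{k\geq1}$ a \emph{difference sequence} if $\zeta_k\in L^2(\F_k)$ and $\E_{k-1}(\zeta_k)=0$ for all $k$. The arrow $\Rightarrow$ denotes convergence in law. We use the following results \cite[Theorem 2.15 and Corollary 3.1]{HH}.
\begin{enumerate}
\item[(A)] If $(\zeta_k)$ is a difference sequence with $\sum_k\E_{k-1}(\zeta_k^2)<\infty$ a.s., then $\sum_k\zeta_k$ converges a.s.

\item[(B)] For each $n$, let $(\zeta_{n,k})_{k\geq1}$ be as in (A). Suppose that, for some constant $w\geq0$ and every $\delta>0$,
$$\sum_k\E_{k-1}(\zeta_{n,k}^2)\to w\qquad\text{and}\qquad\sum_k\E_{k-1}\big(\zeta_{n,k}^2\ind{|\zeta_{n,k}|>\delta}\big)\to0$$
in probability as $n\to\infty$. Then $\sum_k\zeta_{n,k}\Rightarrow\mathcal N(0,w)$.
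\end{enumerate}
In \cite{HH}, (B) is stated for finite rows. To reduce to that case, cut the $n$-th row so far out that the tails of $\sum_k\zeta_{n,k}$ and $\sum_k\E_{k-1}(\zeta_{n,k}^2)$ tend to $0$ in probability.

\subsection{The growth of the urn}

Replacing $(a,\mu)$ by $(ca,\mu/c)$ changes none of $\bar\mu,\lambda_1,\lambda_2$, so we assume from now on that
$$\lambda_1\bar\mu(a)=1.$$
Set $D=|C|+\xi(\one)$ and $D_k=|C_k|+\xi_k(\one)$. As $D\leq C+\xi(\one)+2$, the constant $\kappa\coloneqq\sup_sE_s(D^2)$ is finite. For $g\in\Linf$ we have
\begin{equation}\label{E:D}
|\Delta_k(g)|\leq\|g\|D_k,\qquad\E_{k-1}(D_k^2)\leq\kappa,
\end{equation}
and, by \eqref{E:mean},
\begin{equation}\label{E:drift}
\E_{k-1}(\Delta_k(g))=\lambda_2\bar U_{k-1}(g)+\mu(g)\bar U_{k-1}(a).
\end{equation}

By (A), the series $\sum_k k^{-1}\big(\Delta_k(\one)-\bar U_{k-1}(h)\big)$ converges a.s., so Kronecker's lemma gives
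\begin{equation}\label{E:mass}
U_n(\one)=\sum_{k=0}^{n-1}\bar U_k(h)+o(n)\qquad\text{a.s.}
\end{equation}
Since $h$ and $a$ lie between positive constants, it follows that
\begin{equation}\label{E:linear}
U_n(\one)\asymp n\quad\text{and}\quad U_n(a)\asymp n\qquad\text{a.s.}
\end{equation}
Here and below, the constants implicit in $\asymp$ and $O(\cdot)$ may be random.

\section{The key martingale}

Fix $f\in\Linf$ with $\mu(f)=0$, and define $Y_n$ by \eqref{E:Y}. Consider the function
$$f_k\coloneqq\left(\frac{k}{U_{k-1}(a)}\right)^{\rho}\left(f-\rho\,\frac{U_{k-1}(f)}{U_{k-1}(a)}\,a\right),\qquad k\geq1,$$
a linear combination of $f$ and $a$ with $\F_{k-1}$-measurable coefficients. Every finite measure $\nu$ satisfies $|\nu(f)|\leq\|f/a\|\,\nu(a)$, so $K\coloneqq\sup_k\|f_k\|$ is a.s.\ finite by \eqref{E:linear}. We set
$$\varepsilon_k\coloneqq\Delta_k(f_k)\ind{\|f_k\|\leq k}.$$
The indicator equals $1$ for $k\geq K$ and serves only to ensure integrability.

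\begin{lemma}\label{L:key}
The sequence $(\varepsilon_k)$ is a difference sequence with $\E_{k-1}(\varepsilon_k^2)\leq\kappa K^2$, and
\begin{equation}\label{E:key}
Y_k-Y_{k-1}=k^{-\rho}(\varepsilon_k+r_k),\qquad\text{where}\quad\sum_k k^{-1/2}|r_k|<\infty\quad\text{a.s.}
\end{equation}
In particular, $\sum_k k^{-\beta}(\varepsilon_k+r_k)$ converges a.s.\ for every $\beta>1/2$.
\end{lemma}

\begin{proof}
Square integrability and the bound on $\E_{k-1}(\varepsilon_k^2)$ follow from \eqref{E:D}. By \eqref{E:drift}, $\E_{k-1}(\varepsilon_k)$ is a multiple of
$$\lambda_2\bar U_{k-1}(f)-\rho\,\frac{U_{k-1}(f)}{U_{k-1}(a)}\,\lambda_1\bar U_{k-1}(a)=0.$$

For $t\in[0,1]$, set $V_t=(1-t)U_{k-1}+tU_k$ and $\varphi(t)=V_t(f)V_t(a)^{-\rho}$, so that $Y_k-Y_{k-1}=\varphi(1)-\varphi(0)$. We have $\varphi'(0)=k^{-\rho}\Delta_k(f_k)$ and
$$\varphi''(t)=\rho\,V_t(a)^{-\rho-1}\left((\rho+1)\frac{V_t(f)}{V_t(a)}\Delta_k(a)^2-2\Delta_k(f)\Delta_k(a)\right).$$
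Uniformly in $t$, the ratio $V_t(f)/V_t(a)$ is bounded, and $V_t(a)\asymp k$ by \eqref{E:linear}. Taylor's formula thus gives $r_k=O(k^{-1}D_k^2)$ for $k\geq K$, a.s. This proves \eqref{E:key}, because $\sum_k k^{-3/2}D_k^2$ has finite expectation. The last assertion now follows from (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LLN}]
By Lemma \ref{L:key} with $\beta=1$, the series $\sum_k k^{\rho-1}(Y_k-Y_{k-1})$ converges a.s. As $\rho<1$, Kronecker's lemma gives $Y_n=o(n^{1-\rho})$, and hence $\bar U_n(f)\to0$ by \eqref{E:linear}. Taking $f=g-\bar\mu(g)$, we get $\bar U_n(g)\to\bar\mu(g)$ a.s.\ for every $g\in\Linf$. The case $g=h$ and \eqref{E:mass} then yield $U_n(\one)/n\to\lambda_1$, whence the second limit.
\end{proof}

In particular, $U_n(a)/n\to\lambda_1\bar\mu(a)=1$ and $U_n(f)/n\to0$. Therefore, almost surely,
\begin{equation}\label{E:back}
\|f_k-f\|\to0\qquad\text{and}\qquad\lambda_1n^{1-\rho}\,\bar U_n(f)=(1+o(1))\,Y_n.
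\end{equation}

\section{Applying the central limit theorem}

We keep the notation of Section 3. One statement covers the three regimes.

\begin{lemma}\label{L:CLT}
Let $c_{n,k}$ be $\F_{k-1}$-measurable variables with deterministic absolute values $|c_{n,k}|\leq k^{-1/2}$. Suppose that $\sup_k|c_{n,k}|\to0$ and $\sum_kc_{n,k}^2\to v<\infty$ as $n\to\infty$. Then
$$\sum_kc_{n,k}(\varepsilon_k+r_k)\Rightarrow\mathcal N\big(0,v\sigma^2(f)\big).$$
\end{lemma}

\begin{proof}
By \eqref{E:key} and dominated convergence, $\sum_kc_{n,k}r_k\to0$ a.s. It remains to check the two conditions of (B) for $\zeta_{n,k}=c_{n,k}\varepsilon_k$. We use Toeplitz's lemma: if $x_k\to x$ in $\R$, then $\sum_kc_{n,k}^2x_k\to vx$.

The function $q(s)=E_s\big((Cf(s)+\xi(f))^2\big)$ belongs to $\Linf$, so by Theorem \ref{T:LLN},
$$\E_{k-1}\big(\Delta_k(f)^2\big)=\bar U_{k-1}(q)\to\bar\mu(q)=\sigma^2(f)\qquad\text{a.s.}$$
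For $k\geq K$, the left-hand side differs from $\E_{k-1}(\varepsilon_k^2)$ by at most $\kappa\|f_k-f\|\,\|f_k+f\|$, which tends to $0$ by \eqref{E:back}. The first condition follows, with $w=v\sigma^2(f)$.

For an integer $b\geq1$, the function $g_b(s)=E_s(D^2\ind{D>b})$ also belongs to $\Linf$. Recall that $|\varepsilon_k|\leq\|f_k\|D_k$, where $\|f_k\|$ is $\F_{k-1}$-measurable and at most $K$. Almost surely, once $n$ is so large that $bK\sup_k|c_{n,k}|\leq\delta$, we thus have
$$\sum_k\E_{k-1}\big(\zeta_{n,k}^2\ind{|\zeta_{n,k}|>\delta}\big)\leq K^2\sum_kc_{n,k}^2\,\bar U_{k-1}(g_b).$$
By Theorem \ref{T:LLN}, the right-hand side tends a.s.\ to $K^2v\bar\mu(g_b)$. Since $\bar\mu(g_b)\to0$ as $b\to\infty$ by dominated convergence, the second condition holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Both $\bar U_n(f)-\bar\mu(f)$ and $\Gbr(f)$ are linear in $f$ and vanish on constants. By the Cram\'er--Wold device, it is enough to treat a single $f$ with $\mu(f)=0$. Then $\Gbr(f)$ has the law $\mathcal N(0,\sigma^2(f))$. We start with the Gaussian regimes.

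\smallskip
(ii) Lemma \ref{L:CLT} applies to $c_{n,k}=n^{\rho-1/2}k^{-\rho}\ind{k\leq n}$, with $v=1/(1-2\rho)$. By \eqref{E:key}, it gives
$$n^{\rho-1/2}(Y_n-Y_0)\Rightarrow\mathcal N\big(0,\sigma^2(f)/(1-2\rho)\big).$$
We conclude by \eqref{E:back} and Slutsky's lemma.

\smallskip
(iii) Take instead $c_{n,k}=(k\log n)^{-1/2}\ind{k\leq n}$ for $n\geq3$, with $v=1$. We get $(Y_n-Y_0)/\sqrt{\log n}\Rightarrow\mathcal N(0,\sigma^2(f))$, and conclude in the same way.

\smallskip
(i) By Lemma \ref{L:key} with $\beta=\rho$, the sequence $Y_n$ converges a.s.\ to a finite limit $Y_\infty$. By \eqref{E:back}, $L_f$ exists and equals $Y_\infty/\lambda_1$.

Suppose now that $\mu(|f|)>0$. Since $E_s(Cf(s)+\xi(f))=\lambda_2f(s)$ and $\lambda_2>0$, Jensen's inequality gives $\sigma^2(f)\geq\lambda_2^2\,\bar\mu(f^2)>0$. Fix $y\in\R$, and set $\theta_n=1$ if $Y_n\leq y$ and $\theta_n=-1$ otherwise. Lemma \ref{L:CLT} applies to $c_{n,k}=\theta_nn^{\rho-1/2}k^{-\rho}\ind{k>n}$, with $v=1/(2\rho-1)$, and gives
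\begin{equation}\label{E:tail}
\theta_n\,n^{\rho-1/2}(Y_\infty-Y_n)\Rightarrow\mathcal N\big(0,\sigma^2(f)/(2\rho-1)\big).
\end{equation}
On the event $\{Y_\infty=y\}$, the left-hand side is nonnegative for every $n$. Hence $\P(Y_\infty=y)\leq1/2$, which already shows that $L_f$ is non-degenerate.

This bound holds for every initial composition, and $Y_n$ is a fixed function of the homogeneous Markov chain $U_n$. So $\P(Y_\infty=y\mid\F_n)\leq1/2$ for all $n$. These conditional probabilities converge a.s.\ to $\ind{Y_\infty=y}$, and therefore $\P(Y_\infty=y)=0$.
\end{proof}

\begin{remark}
Bertoin asks in \cite[Remark 3(iii)]{Bertoin} about the fluctuations around $L_f$ when $\rho>1/2$. The convergence \eqref{E:tail} holds equally with $\theta_n\equiv-1$, and this gives an answer with a centering expressed through $U_n(a)$. If $\mu(f)=0$ and $\lambda_1\bar\mu(a)=1$, then
$$n^{-1/2}\big(U_n(f)-\lambda_1L_f\,U_n(a)^\rho\big)\Rightarrow\mathcal N\big(0,\sigma^2(f)/(2\rho-1)\big).$$
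\end{remark}

\end{document}
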